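\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\TT}{\mathrm{T}^2}
\newcommand{\V}{\mathsf{V}}
\newcommand{\g}{\mathfrak{g}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Closed $\G_2$-structures with a vanishing Weyl component]{Closed $\G_2$-structures with a vanishing component of the Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weyl tensor of a $\G_2$-structure has three irreducible components, $W_{27}$, $W_{64}$ and $W_{77}$. Ball classified the closed $\G_2$-structures for which all three vanish. This article gives a local classification assuming only $W_{64}=0$. It also treats each case in which two components vanish, showing in particular that Ball's conclusion holds as soon as $W_{77}$ and one other component vanish. On a compact manifold, a closed $\G_2$-structure with $W_{64}=0$ is torsion-free or locally equivalent to Bryant's homogeneous example. This fails for complete manifolds of finite volume.
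\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $\G_2$-structure on a 7-manifold $M$ is a 3-form $\varphi$ modelled at each point on the cross product of $\R^7$. It determines a Riemannian metric $g$, and it is called \emph{closed} if $d\varphi=0$. Under $\G_2$ the Weyl tensor of $g$ splits as
\[
W=W_{27}+W_{64}+W_{77},
\]
where the subscripts are dimensions \cite{Bry,CI}. As with half conformal flatness in dimension four, one can ask that only part of $W$ vanish. For example, torsion-free structures have $W_{27}=W_{64}=0$.

Ball \cite{Ball} proved that a closed $\G_2$-structure with $W=0$ is, locally and up to scale, one of three examples. Cleyton and Ivanov \cite{CI} had shown that on a \emph{compact} manifold each of the conditions $W_{27}=0$ and $W_{64}=W_{77}=0$ forces the torsion to vanish. They also showed that an extremally Ricci-pinched structure with non-zero torsion and $W_{64}=0$ is locally Bryant's example \cite{Bry} on $(\mathrm{SL}(2,\C)\ltimes\C^2)/\SU(2)$. The equation $W_{27}=0$ is Bryant's $\lambda$-quadratic condition with $\lambda=-1/8$, which has infinitely many local solutions \cite{BallQ}. More recently the individual components have been used in \cite{Ken,LLZ}.

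The main result here, Theorem \ref{thm:class}, removes two of the three curvature hypotheses from Ball's classification.

\begin{thm*}
Let $\varphi$ be a closed $\G_2$-structure with $W_{64}=0$ on a connected manifold, and suppose that $\varphi$ is not torsion-free. Then $\varphi$ is real-analytic, and near each point of a dense open set it has the form \eqref{eq:ansatz} on a product $I\times N^6$, with coefficients solving the ordinary differential equations \eqref{eq:ode}. The manifold $N$ is locally one of the following:
\begin{enumerate}
\item a homogeneous space $G/\TT$, where $G$ is $\SU(3)$, $\SU(2,1)$ or one of four contractions of these;
\item the twistor space of an anti-self-dual Einstein 4-manifold;
\item a principal $\C$-bundle over a hyperk\"ahler 4-manifold, with curvature a constant multiple of a complex symplectic form.
\end{enumerate}
Conversely, all of these structures are closed and have $W_{64}=0$.
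\end{thm*}

Case (1) contains a three-parameter family of structures up to scale, and cases (2) and (3) depend on arbitrary functions. The next result, Theorem \ref{thm:two}, deals with all three ways in which two components can vanish.

\begin{thm*}
If a closed $\G_2$-structure has $W_{77}=W_{64}=0$ or $W_{77}=W_{27}=0$, then it is locally one of Ball's three examples, up to scale. If it has $W_{27}=W_{64}=0$, the only further possibilities are the torsion-free structures and one explicit structure on $\R_+\times S^2\times Z$ for each hyperk\"ahler 4-manifold $Z$.
\end{thm*}

The global results are Theorems \ref{thm:compact} and \ref{thm:complete}.

\begin{thm*}
A closed $\G_2$-structure with $W_{64}=0$ on a compact connected manifold is torsion-free or, up to scale, locally equivalent to Bryant's example. On the other hand, there is a complete closed $\G_2$-structure with $W_{64}=0$, finite volume and bounded curvature which is neither torsion-free nor locally homogeneous.
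\end{thm*}

Thus, on a compact manifold, the pinching hypothesis can be dropped from the Cleyton--Ivanov characterisation of Bryant's example. The hypothesis $W_{64}=0$ cannot be dropped, by the examples in \cite{KL,BallQ}.

The key step is Proposition \ref{prop:commute}: when $W_{64}=0$, the torsion commutes with the Ricci tensor. The subsequent reduction of the structure group by the torsion follows an idea of \cite{BallQ}, where twistor spaces and bundles over hyperk\"ahler 4-manifolds already occur. For compact homogeneous $N$, the form \eqref{eq:ansatz} appears in \cite{CS}. Two questions are left open: whether $W_{77}=0$ alone forces conformal flatness, and which other structures with $W_{64}=0$ are complete.

\subsection{Organisation}
Sections \ref{sect:alg} and \ref{sect:struct} fix notation and recall known formulas. Section \ref{sect:class} contains the differential analysis, the examples and the classification. Section \ref{sect:two} treats two vanishing components, and Section \ref{sect:global} contains the global results.

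\section{The group $\G_2$}\label{sect:alg}

\subsection{Basic identities}
On $V=\R^7$ let
\[
\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\qquad \psi=*\varphi .
\]
Define $X\times Y=P_XY$ by $\langle X\times Y,Z\rangle=\varphi(X,Y,Z)$. Vectors are identified with 1-forms, and a skew endomorphism $A$ with the 2-form $\langle A\,\cdot,\cdot\rangle$. The Lie algebra $\g$ consists of the derivations of $\times$. Tensors are extended complex-linearly, and repeated tensor indices are summed. From \cite{Bry},
\begin{equation}\label{eq:contr}
\begin{gathered}
\varphi_{ipq}\varphi_{ijk}=\psi_{pqjk}+\delta_{pj}\delta_{qk}-\delta_{pk}\delta_{qj},\qquad \varphi_{ijq}\psi_{ijkl}=4\varphi_{qkl},\\
\varphi_{ipq}\psi_{ijkl}=\delta_{pj}\varphi_{qkl}-\delta_{jq}\varphi_{pkl}+\delta_{pk}\varphi_{jql}-\delta_{kq}\varphi_{jpl}+\delta_{pl}\varphi_{jkq}-\delta_{lq}\varphi_{jkp}.
\end{gathered}
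\end{equation}
For $T\in\g$ one has $T_{ij}\varphi_{ijk}=0$ and $T_{ij}\psi_{ijkl}=-2T_{kl}$. For symmetric $h$, write
\[
h\cdot\varphi=\varphi(h\,\cdot,\cdot,\cdot)+\varphi(\cdot,h\,\cdot,\cdot)+\varphi(\cdot,\cdot,h\,\cdot).
\]

There is an irreducible decomposition $V\otimes\g=\V_{64}\oplus\V_{27}\oplus V$. The summand $\V_{27}$ consists of the maps
\[
L_H(X)=P_{HX}+3(HP_X+P_XH),\qquad H\in\mathrm{Sym}^2_0V.
\]
For $C\in\V_{64}$ write $C_{ijk}=C_{e_i}(e_j,e_k)$. By Schur's lemma, the cyclic sum of $C_{ijk}$ vanishes, as does every contraction of $C$ to a tensor of order at most two.

\subsection{The maximal torus}
The letters $(a,b,c)$ always denote a cyclic permutation of $(1,2,3)$, and are summed only when this is shown. Put
\[
\Pi_a=\langle e_{2a},e_{2a+1}\rangle,\quad \theta_a=e^{2a}+ie^{2a+1},\quad \omega_a=e^{2a}\wedge e^{2a+1},\quad \Omega=\theta_1\wedge\theta_2\wedge\theta_3,
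\]
so that $\varphi=e^1\wedge\sum\omega_a+\operatorname{Re}\Omega$. Let $J=P_{e_1}$. For $X\perp e_1$ let $E_X=X\lrcorner\operatorname{Im}\Omega$. Then
\begin{equation}\label{eq:Lambda}
P_{JX}=e_1\wedge X-E_X,\qquad \Lambda_X:=e_1\wedge X+\tfrac12E_X\in\g .
\end{equation}

Every $T\in\g$ is conjugate to an element $\sum\mu_a\omega_a$ with $\sum\mu_a=0$. These elements form a Cartan subalgebra $\mathfrak t$, and they satisfy $[T,\Lambda_X]=\Lambda_{TX}$. A non-zero $T$, with stabiliser $K$, has one of three types \cite{BallQ}:
\begin{itemize}
\item \emph{regular}: the $\mu_a$ are distinct and non-zero, and $K=\TT$;
\item \emph{negative}: $\mu=(-2m,m,m)$, and $K=\U(2)\subset\SU(3)$ fixes $e_1$;
\item \emph{positive}: $\mu=(0,m,-m)$, and $K$ acts faithfully on $\Pi_2\oplus\Pi_3$ as the unitary group of the complex structure $T/m$.
\end{itemize}

Call $H\in\mathrm{Sym}^2_0V$ \emph{diagonal} if it acts by a scalar $h_0$ on $e_1$ and by a scalar $h_a$ on each $\Pi_a$. The numbers $w_a=4h_a+3h_0$ are coordinates on the space of diagonal $H$, and
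\begin{equation}\label{eq:Ldiag}
L_H(e_1)=\sum_a\left(w_a-\tfrac12w_b-\tfrac12w_c\right)\omega_a,\qquad L_H(X)=-w_a\Lambda_{JX}\quad(X\in\Pi_a).
\end{equation}

\section{Structure equations for closed $\G_2$-structures}\label{sect:struct}

The following facts are taken from \cite{Bry,CI,Ball}, with the normalisations of \cite{Ball}. Let $\nabla$ be the Levi-Civita connection of a $\G_2$-structure. There is a unique endomorphism $T$ such that
\[
D_XY=\nabla_XY-TX\times Y
\]
preserves $\varphi$. The structure is closed if and only if $T$ takes values in $\g$. In that case Bryant's torsion form is $\tau=6T$, the torsion of $D$ is $-T(X\times Y)$, and
\begin{gather}
\nabla_X\varphi=-3\,TX\lrcorner\psi,\qquad \nabla_X\psi=3\,TX\wedge\varphi,\qquad \nabla_iT_{ij}=0,\label{eq:nabla}\\
D_XT=C_X+L_H(X),\qquad dT=(7H-T^2)\cdot\varphi,\label{eq:DT}\\
\Ric=-42H-12T^2-3|T|^2g,\qquad \mathrm{Scal}=-9|T|^2 .\label{eq:Ric}
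\end{gather}
Here $C\in\V_{64}$, $H\in\mathrm{Sym}^2_0V$ and $|T|^2=T_{ij}T_{ij}$.

Write $R_{ijkl}=\langle R(e_i,e_j)e_k,e_l\rangle$. Up to terms quadratic in $T$, the curvatures of $\nabla$ and $D$ are related by
\[
R(X,Y)=R^D(X,Y)+P_{(D_XT)Y-(D_YT)X}.
\]
The only copy of $\V_{64}$ in $\mathrm{Sym}^2\Lambda^2V$ pairs $\g$ with its complement, so
\begin{equation}\label{eq:W64}
(W_{64})_{ijkl}=-C_{mij}\varphi_{mkl}-\varphi_{mij}C_{mkl}.
\end{equation}
Thus $W_{64}=0$ if and only if $C=0$.

Further, $W_{27}=0$ if and only if $H=\frac14(T^2)_0$, where the subscript denotes the trace-free part \cite[\S4.1]{Ball}. For $T\in\mathfrak t$ this says that $H$ is diagonal with
\begin{equation}\label{eq:W27}
w_a=-\mu_b\mu_c .
\end{equation}

\begin{thm}[Ball {\cite[\S4.3]{Ball}}]\label{thm:Ball}
Every element of $\g$ is the value of $T$ at some frame of some closed $\G_2$-structure with $W=0$. Up to scale, each such structure is locally equivalent to one of the three examples of \cite[\S4.2]{Ball}.
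\end{thm}

\section{Closed $\G_2$-structures with $W_{64}=0$}\label{sect:class}

\subsection{The differential analysis}
For a symmetric tensor $h$, put
\[
Q(h)_{jl}=\nabla_i\left(h_{jp}\varphi_{ipl}+h_{lp}\varphi_{ipj}\right),
\]
and note that $[T,h]_{jl}=h_{jp}T_{pl}+h_{lp}T_{pj}$. To \emph{symmetrise} a 2-tensor will mean to add its transpose.

\begin{lem}\label{lem:Q}
Every closed $\G_2$-structure satisfies $Q(7H-T^2)=-21[T,H]$.
\end{lem}

\begin{proof}
Let $h=7H-T^2$ and $\gamma=h\cdot\varphi=dT$. Since $\gamma_{imn}\psi_{limn}=0$ and $\psi$ is coclosed,
\[
0=(d\gamma)_{jimn}\psi_{limn}=-\gamma_{imn}\nabla_j\psi_{limn}-3\nabla_i(\gamma_{jmn}\psi_{limn}).
\]
By \eqref{eq:contr}, $\gamma_{imn}\varphi_{lmn}=4h_{il}+2(\tr h)\delta_{il}$. So by \eqref{eq:nabla} the first term is $36T_{ji}h_{il}$ plus a tensor skew in $j,l$. Also $\gamma_{jmn}\psi_{limn}$ is $4h_{jp}\varphi_{ipl}$ plus a tensor skew in $j,l$. Symmetrising gives $-36[T,h]-12Q(h)=0$.
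\end{proof}

\begin{prop}\label{prop:commute}
If $\varphi$ is closed and $W_{64}=0$, then $[T,H]=0$.
\end{prop}

\begin{proof}
From $\nabla_UT=L_H(U)+[P_{TU},T]$ one finds
\[
(\nabla_UT)(X,U)=\varphi\big(X,(2H+T^2)U,U\big).
\]
Hence $Q(2H+T^2)_{jl}=\nabla_i(\nabla_jT_{il}+\nabla_lT_{ij})$. As $T$ is divergence-free, the Ricci identity reads
\begin{equation}\label{eq:RicId}
\nabla_i\nabla_jT_{il}=\Ric_{jp}T_{pl}-R_{ijlp}T_{ip},
\end{equation}
and the last term is skew in $j,l$. Thus $Q(2H+T^2)=[T,\Ric]=-42[T,H]$. Since $9T^2=7(2H+T^2)-2(7H-T^2)$, Lemma \ref{lem:Q} now gives
\[
Q(T^2)=-28[T,H].
\]

The left side can also be computed directly. Up to terms cubic in $T$, it is the symmetrisation of
\[
\varphi_{ipl}(D_iT_{pm})T_{mj}+\varphi_{ipl}T_{pm}\left(H_{in}\varphi_{nmj}+3H_{mn}\varphi_{inj}+3H_{jn}\varphi_{imn}\right).
\]
By \eqref{eq:contr},
\begin{equation}\label{eq:14}
\varphi_{ipl}\,L_H(e_i)_{pm}=14H_{lm},
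\end{equation}
so the first term contributes $14[T,H]$. The other three contribute $0$, $3[T,H]$ and $-9[T,H]$. For the first of these three, substitute $T_{pm}\varphi_{nmj}=-T_{nm}\varphi_{mpj}-T_{jm}\varphi_{npm}$ before contracting.

The cubic terms define an odd equivariant map $\g\to\mathrm{Sym}^2V$. Any such map vanishes: its values on $\mathfrak t$ are diagonal matrices, and $\mathrm{diag}(-1,1,-1,1,-1,1,-1)\in\G_2$ fixes these while acting as $-1$ on $\mathfrak t$. So $Q(T^2)=8[T,H]$, and therefore $[T,H]=0$.
\end{proof}

\begin{prop}\label{prop:analytic}
A smooth closed $\G_2$-structure with $W_{64}=0$ is real-analytic in harmonic coordinates.
\end{prop}

\begin{proof}
Write $\approx$ for equality modulo contractions of $\varphi$, $T$, $\nabla T$ and $R$. The contracted Bianchi identity and \eqref{eq:Ric} give $\nabla_iH_{ij}\approx0$. Let $B_{jl}=\varphi_{ipl}\nabla_iH_{pj}$. Equation \eqref{eq:RicId} gives $3B_{lj}-B_{jl}\approx0$, so $B\approx0$. Therefore $\nabla_i\nabla_iT_{jk}\approx3B_{jk}-3B_{kj}\approx0$.

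Combine this equation with \eqref{eq:Ric} and with the divergence of the first equation in \eqref{eq:nabla}. The result is an analytic second-order system for $(g,\varphi,T)$. In harmonic coordinates its symbol is block triangular, with non-zero multiples of the symbol of the Laplacian on the diagonal. The system is thus elliptic, and its smooth solutions are analytic \cite{Mor}.
\end{proof}

\subsection{Examples}\label{ssect:egs}

Let $K$ be $\TT$ or $\U(2)=\mathrm S(\U(1)\times\U(2))\subset\SU(3)$. Let $\eps\in\R^3$, with $\eps_2=\eps_3$ if $K=\U(2)$. A \emph{$(K,\eps)$-manifold} is a 6-manifold $N$ with a $K$-structure and a $K$-connection $\alpha$ whose $\C^3$-valued tautological form $\eta$ satisfies
\begin{equation}\label{eq:N}
d\eta_a=-(\alpha\wedge\eta)_a-i\eps_a\,\bar\eta_b\wedge\bar\eta_c .
\end{equation}
Put $\sigma_a=\frac i2\eta_a\wedge\bar\eta_a$, and denote the diagonal entries of $\alpha$ by $i\alpha_a$. These manifolds are the ones listed in the introduction, as follows.

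\subsubsection{The case $K=\TT$}
Differentiating \eqref{eq:N} determines the real form $d\alpha_a$ up to a multiple of $\sigma_a$. The relation $\sum\alpha_a=0$ then gives
\begin{equation}\label{eq:dalpha}
d\alpha_a=2\eps_a(\eps_b\sigma_c+\eps_c\sigma_b)-4\eps_b\eps_c\sigma_a .
\end{equation}
Equations \eqref{eq:N} and \eqref{eq:dalpha} are the Maurer--Cartan equations of an 8-dimensional group $G$, and $N$ is locally $G/\TT$. If no $\eps_a$ vanishes, then $G$ is $\SU(3)$ or $\SU(2,1)$. If exactly one vanishes, then $G$ is $\U(2)\ltimes\C^2$ or $\U(1,1)\ltimes\C^2$. In both cases the first alternative occurs when the non-zero $\eps_a$ have the same sign. In the remaining cases, $N$ is locally the complex Heisenberg group or $\C^3$.

\subsubsection{The case $K=\U(2)$}\label{sssect:U2}
The first Bianchi identity is the same as before. So the curvature of $\alpha$ differs from \eqref{eq:dalpha} by an algebraic curvature tensor $R^0$ with values in $\mathfrak u(2)\subset\mathfrak{su}(3)$. Such a tensor is Ricci-flat and preserves the splitting $\C\oplus\C^2$. It is therefore a Ricci-flat K\"ahler curvature tensor on $\C^2$. In particular, \eqref{eq:dalpha} still holds for $a=1$.

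By \eqref{eq:N}, the metric $|\eta_2|^2+|\eta_3|^2$ descends to the local leaf space $Z$ of $\eta_2=\eta_3=0$. Its Levi-Civita connection consists of $\alpha$ and $\eps_2\eta_1$, and the induced connection on $\Lambda^2_+Z$ consists of $\alpha_1$ and $\eps_2\eta_1$. The equations for $d\alpha_1$ and $d\eta_1$ then say that $Z$ is anti-self-dual and Einstein, with scalar curvature $24\eps_1\eps_2$.

If $\eps_2\neq0$, the form $\sigma_2+\sigma_3$ identifies $N$ locally with the twistor space of $Z$. If $\eps_2=0$, one can choose frames with $\alpha_1=0$. Then $Z$ is hyperk\"ahler, and $\eta_1$ is a connection form with curvature $-i\eps_1\bar\eta_2\wedge\bar\eta_3$. Reversing these steps shows that every such $Z$ occurs.

\subsubsection{The $\G_2$-structures}
Given positive functions $f_a(t)$ on an interval $I$, define on $I\times N$
\begin{equation}\label{eq:ansatz}
\varphi=dt\wedge\sum_af_a^2\sigma_a+f_1f_2f_3\operatorname{Re}(\eta_1\wedge\eta_2\wedge\eta_3).
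\end{equation}
Given also functions $\mu_a(t)$ with $\sum\mu_a=0$, put $q_a=\eps_af_a/(f_bf_c)$ and
\begin{equation}\label{eq:vars}
q=\textstyle\sum q_a,\qquad \rho_a=q-2q_a,\qquad r_a=\rho_a+2\mu_a,\qquad p_a=\rho_a+3\mu_a .
\end{equation}
If $K=\U(2)$, it is assumed that $f_2=f_3$ and $\mu_2=\mu_3$. Consider the system
\begin{equation}\label{eq:ode}
f_a'=p_af_a,\qquad \mu_a'=\mu_ar_a-\tfrac12(\mu_br_b+\mu_cr_c).
\end{equation}
It implies
\begin{equation}\label{eq:q}
q_a'=q_a(2p_a-q),
\end{equation}
so $\mu$ and $\mathbf q=(q_1,q_2,q_3)$ obey an autonomous quadratic system on $\R^5$.

\begin{prop}\label{prop:egs}
If \eqref{eq:ode} holds, then \eqref{eq:ansatz} is a closed $\G_2$-structure with $W_{64}=0$. In the coframe $e^1=dt$, $\theta_a=f_a\eta_a$, one has $T=\sum\mu_a\omega_a$, and $H$ is diagonal with $w_a=\mu_ar_a$.
\end{prop}

\begin{proof}
The connection $\nabla^\alpha$ defined by $\alpha$ has structure equations
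\begin{equation}\label{eq:first}
de^1=0,\qquad d\theta_a=-(\alpha\wedge\theta)_a+p_a\,e^1\wedge\theta_a-iq_a\,\bar\theta_b\wedge\bar\theta_c .
\end{equation}
A metric connection is determined by its torsion. Since $\rho_a+\rho_b=2q_c$, equations \eqref{eq:first} are therefore equivalent to the following formula for $A=\nabla-\nabla^\alpha$:
\begin{equation}\label{eq:A}
A_{e_1}=0,\qquad A_X=p_a\,e_1\wedge X+\tfrac12\rho_aE_X=r_a\Lambda_X+\mu_aP_{JX}\quad(X\in\Pi_a).
\end{equation}
The last equality uses \eqref{eq:Lambda}. It shows that $T=\sum\mu_a\omega_a\in\g$, so $\varphi$ is closed. It also gives $D_{e_1}T=\sum\mu_a'\omega_a$ and $D_XT=r_a[\Lambda_X,T]=-\mu_ar_a\Lambda_{JX}$. By \eqref{eq:Ldiag}, $DT=L_H$.
\end{proof}

\subsubsection{Bryant's example}\label{sssect:Bry}
The constant solution $\mu=(0,m,-m)$, $\mathbf q=(0,2m,0)$ has $H=0$, and hence $DT=0$. Bryant's example also has $DT=0$, with $T$ of positive type \cite{Bry,CI}. The proof below shows that the two are locally equivalent up to scale.

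\subsection{The classification theorem}

\begin{thm}\label{thm:class}
Let $\varphi$ be a closed $\G_2$-structure on a connected manifold $M$, with $W_{64}=0$ and $T\not\equiv0$. Then $\varphi$ is real-analytic, and one of the three types of torsion occurs on a dense open set $M_0$. Near each point of $M_0$, the structure is equivalent to one of those in Proposition \ref{prop:egs}. Specifically:
\begin{enumerate}
\item in the regular case $K=\TT$;
\item in the negative case $K=\U(2)$;
\item in the positive case $M_0=M$, and $\varphi$ is locally the example of \S\ref{sssect:Bry}.
\end{enumerate}
\end{thm}

\begin{proof}
The type of $T$ is determined by the vanishing of the invariant polynomials $\prod\mu_a^2$ and $\prod(\mu_b-\mu_c)^2$. So the first assertion follows from Proposition \ref{prop:analytic}.

Locally on $M_0$, the frames in which $T=\sum\mu_a\omega_a$ form a $K$-structure, where $K$ is the stabiliser of $T$. Let $\nabla^\alpha$ be the $\mathfrak k$-component of $D$. Then $\Gamma=D-\nabla^\alpha$ takes values in $\mathfrak k^\perp\subset\g$, and
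\begin{equation}\label{eq:split}
L_H(X)=\sum d\mu_a(X)\,\omega_a+[\Gamma_X,T].
\end{equation}
The map $\operatorname{ad}T$ is invertible on $\mathfrak k^\perp$, so this equation determines both $d\mu_a$ and $\Gamma$.

\emph{Regular and negative type.} By Proposition \ref{prop:commute}, $H$ commutes with $T$. In the regular case $H$ is therefore diagonal. In the negative case it is Hermitian on $\Pi_2\oplus\Pi_3$, so at any given point it can be made diagonal using $K$. Then $d\mu_2=d\mu_3$ forces $w_2=w_3$, so $H$ is $K$-invariant.

In both cases put $r_a=w_a/\mu_a$, and define $\rho_a,p_a,q_a$ by \eqref{eq:vars}. Equations \eqref{eq:Ldiag} and \eqref{eq:split} give
\[
d\mu_a=\left(w_a-\tfrac12w_b-\tfrac12w_c\right)e^1,\qquad\Gamma_{e_1}=0,\qquad\Gamma_X=r_a\Lambda_X\quad(X\in\Pi_a).
\]
Hence \eqref{eq:A} and \eqref{eq:first} hold. In particular $e^1=dt$ locally, and
\[
d\omega_a=2p_a\,dt\wedge\omega_a+q_a\operatorname{Re}\Omega,\qquad d\operatorname{Re}\Omega=q\,dt\wedge\operatorname{Re}\Omega .
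\]
In the negative case the equations for $\omega_2$ and $\omega_3$ are to be added together.

Restricting $d^2\omega_a=0$ to a level set of $t$ gives $dq_a\wedge\operatorname{Re}\Omega=0$ there. So $q_a$, and hence $p_a$, depends only on $t$. The rest of $d^2\omega_a=0$ is \eqref{eq:q}. Choose $f_a>0$ with $f_a'=p_af_a$. Then $\eps_a=q_af_bf_c/f_a$ is constant, and $\eta_a=\theta_a/f_a$ satisfies \eqref{eq:N}. In a frame that is $\nabla^\alpha$-parallel along $e_1$, the forms $\eta_a$ are invariant under the flow of $e_1$. Thus a level set of $t$ is a $(K,\eps)$-manifold, $\varphi$ has the form \eqref{eq:ansatz}, and \eqref{eq:ode} holds.

\emph{Positive type.} Here $T=m(\omega_2-\omega_3)$. Let $\mathcal A=\ker T=\langle e_1,e_2,e_3\rangle$. The tensor $H$ preserves $\mathcal A$; let $H_{\mathcal A}$ be its restriction. Since $T$ has constant rank, for $X,Y,Z\in\mathcal A$,
\[
0=(D_XT)(Y,Z)=\varphi\big((3\tr H_{\mathcal A}-2H_{\mathcal A})X,Y,Z\big).
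\]
So $H_{\mathcal A}=0$. At a given point, $K$ can then be used to make $H$ diagonal with $h_2=-h_3=h$. By \eqref{eq:split}, $dm=6he^1$ at that point, and \eqref{eq:A} holds there with $r_1=0$ and $r_2=r_3=4h/m$. The corresponding $q_1$ is $4h/m$. Hence the $K$-invariant form $v=e^{123}$ satisfies
\[
dv=-\tfrac{4h}{m}\,e^1\wedge\operatorname{Re}\Omega .
\]
On the other hand, \eqref{eq:DT} gives the frame-independent identity
\[
dT=\tfrac7{3m}\,dm\wedge T+2m^2(\varphi-v).
\]
Its exterior derivative is
\[
dv=-\tfrac1{3m}\,dm\wedge(\varphi-v)=-\tfrac{2h}m\,e^1\wedge\operatorname{Re}\Omega .
\]
So $h=0$. Thus $DT=0$ on $M_0$, and hence on $M$.

The remaining step is essentially \cite[Theorem 1.2(a)]{CI}. The connection $D$ is a $K$-connection with parallel torsion. So the Bianchi identity determines $R^D$ up to an algebraic curvature tensor with values in $\mathfrak k$. Such a tensor is Ricci-flat and preserves $\mathcal A\oplus\mathcal A^\perp$, so it acts trivially on the 3-dimensional factor $\mathcal A$. It is then a multiple of $T\otimes T$, and it vanishes because $T\wedge T\ne0$. The structure equations of the $K$-structure therefore have constant coefficients, the same as those of \S\ref{sssect:Bry}. Local equivalence follows.
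\end{proof}

A germ with regular torsion is determined by the value of $(\mu,\mathbf q)\in\R^5$, and it determines this value up to a finite group. After allowing for scale and for the choice of base point, three parameters remain.

\section{Closed $\G_2$-structures with two vanishing components}\label{sect:two}

\begin{thm}\label{thm:two}
Let $\varphi$ be a closed $\G_2$-structure on a connected manifold.
\begin{enumerate}
\item If $W_{64}=W_{77}=0$, then $W=0$.
\item If $W_{27}=W_{77}=0$, then $W=0$.
\item If $W_{27}=W_{64}=0$, then $\varphi$ is torsion-free, or $W=0$, or $\varphi$ is locally \eqref{eq:ansatz} with $K=\U(2)$, $\eps=(0,-1,-1)$, $f_1=\frac23t$ and $f_2=f_3=t^{-2}$. In the last case
\[
g=dt^2+\tfrac19t^2g_{S^2}+t^{-4}g_Z,
\]
where $Z$ may be any hyperk\"ahler 4-manifold.
\end{enumerate}
\end{thm}

In cases (1) and (2), Theorem \ref{thm:Ball} then identifies $\varphi$.

\subsection{The case $W_{64}=W_{77}=0$}

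\begin{lem}\label{lem:k}
For a structure as in Proposition \ref{prop:egs}, let $X=\sum X_a$ with $X_a\in\Pi_a$, and let $x_a=\langle X_a,X_a\rangle$. If $K=\TT$, then $k(X)=\langle R(X,JX)JX,X\rangle$ equals
\[
\sum_a\Big(4q_bq_c\,x_a^2+\big(2(q_b-q_c)^2-2q_a(q_b+q_c)\big)x_bx_c\Big)-\Big(\sum_ap_ax_a\Big)^2 .
\]
If $K=\U(2)$, the same holds up to a quartic in $X_2+X_3$ whose $\U(2)$-average is zero.
\end{lem}

\begin{proof}
The last term comes from the Gauss equation of a slice $\{t\}\times N$. By \eqref{eq:A}, the Levi-Civita connection of the slice is $\nabla^\alpha+A'$, where $A'_X=\frac12\sum\rho_aE_{X_a}$. The torsion of $\nabla^\alpha$ vanishes on $(X,JX)$. The commutator $[A'_X,A'_{JX}]$ contributes
\[
2|A'_XX|^2=2\sum(q_b-q_c)^2x_bx_c .
\]
The curvature of $\nabla^\alpha$ contributes $-\sum d\alpha_a(X,JX)x_a$, which is evaluated by \eqref{eq:dalpha}. If $K=\U(2)$, there is also a contribution from the tensor $R^0$ of \S\ref{sssect:U2}. Its average is a Ricci-flat $\U(2)$-invariant K\"ahler curvature tensor, and so is zero.
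\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(1)]
If $T\equiv0$ there is nothing to prove. Otherwise, by Theorem \ref{thm:class} and continuity, it suffices to prove \eqref{eq:W27} for the structures of Proposition \ref{prop:egs}, with $\mu\ne0$.

Let $X\perp e_1$ be a complex null vector. Then $\beta=X\wedge JX$ is a nilpotent element of rank at most one in $\mathfrak{sl}(3,\C)$, so it is zero or conjugate to a long root vector of $\g$. Hence $\beta\otimes\beta$ lies in the 77-dimensional summand of $\mathrm{Sym}^2\g$, and $W_{77}=0$ gives $k(X)=0$. That is, $k$ vanishes when $\sum x_a=0$.

Suppose $K=\TT$, and put $\xi=\sum\rho_b\rho_c$. Taking $(x_a,x_b,x_c)=(0,1,-1)$ gives
\[
F_a:=(p_b-p_c)^2=6q_a(q_b+q_c)-2(q_b-q_c)^2=q(q-\rho_a)+2\xi .
\]
The three numbers $p_b-p_c$ have sum zero, so
\[
0=\Big(\sum F_a\Big)^2-2\sum F_a^2=12\xi(q^2+\xi).
\]
Since $\sum F_a=2q^2+6\xi\geq0$, this forces $\xi=0$. If $q=0$, then $\rho=p=0$ and so $\mu=0$. Hence $q\neq0$.

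From $\sum F_a=2q^2$ and $\sum p_a=q$ one gets $\sum p_bp_c=0$, and so $F_a=(q-p_a)(q+3p_a)$. Therefore $\rho_a=3p_a^2/q-2p_a$, which gives
\[
\mu_a=-p_bp_c/q,\qquad r_a=p_a^2/q .
\]
Thus $\mu_ar_a=-\mu_b\mu_c$, as required.

Suppose $K=\U(2)$, and write $u=6\mu_2\neq0$, $x=q_1$, $y=q_2$. Then
\[
u'=u\left(2y-\tfrac12u-\tfrac12x\right),\qquad x'=x(2y-2u-3x),\qquad y'=y(u+x-2y).
\]
Averaging over $\U(2)$ replaces $x_2$, $x_2^2$ and $x_2x_3$ by $\frac12s$, $\frac13s^2$ and $\frac16s^2$, where $s=x_2+x_3$. Taking $x_1=-s=1$ gives $(p_1-p_2)^2=4y^2+8xy-2x^2$, that is,
\[
F:=9u^2+24ux+24x^2-8y(3u+8x)=0.
\]
The differential equations give the identity
\[
F'+\left(u+\tfrac72x\right)F=-\tfrac32x\,(9u^2+48ux+40x^2).
\]
If $x\ne0$, then $u/x$ is therefore a constant root of $9z^2+48z+40$. But $(u/x)'=\frac12(3u+5x)\,u/x$, and $-5/3$ is not a root. So $x=0$ and $8y=3u$, which is \eqref{eq:W27}.
\end{proof}

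\subsection{The case $W_{27}=W_{77}=0$}

\begin{proof}[Proof of Theorem \ref{thm:two}(2)]
Here $H=\frac14(T^2)_0$ and $\Ric=-\frac{45}2T^2-\frac92|T|^2g$, and $W$ is given by \eqref{eq:W64}. Write $\equiv$ for equality modulo a universal cubic polynomial in $T$. If a bilinear expression in $T$ and $C$ is $\equiv0$, then it vanishes. Indeed, by Theorem \ref{thm:Ball} every value of $T$ occurs with $C=0$, so the cubic remainder is zero. The first two steps prove that
\begin{equation}\label{eq:2011}
20\,C_{TU}=11\,[C_U,T]\qquad\text{for all }U.
\end{equation}

\emph{Step 1: both sides of \eqref{eq:2011} lie in $\V_{64}$.} Put $v_j=T_{im}C_{jim}$. The cyclic identity gives $T_{im}C_{imj}=-\frac12v_j$. So $\operatorname{div}\Ric=\frac12d\,\mathrm{Scal}$ reads $\frac94v\equiv-9v$, and $v=0$. Thus $U\mapsto C_{TU}$ is trace-free and has no component in $V$.

Lemma \ref{lem:Q} gives $Q(T^2)=0$, so the symmetrisation of $\varphi_{ipl}T_{pm}C_{imj}$ vanishes. By \eqref{eq:14}, the map $U\mapsto[C_U,T]$ then has no component in $\V_{27}$. The two maps differ, up to signs, by the action of $T$ on $C$, which lies in $\V_{64}$. So both lie in $\V_{64}$.

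\emph{Step 2: the constants.} Define $(\curl C)_U=\varphi(e_i,e_m,U)(D_iC)_{e_m}$. Up to terms quadratic in $T$, one has $R^D(X,Y)=-C_{X\times Y}$. So the Ricci identity for $D$, applied to $T$, gives
\begin{equation}\label{eq:curl1}
(\curl C)_U+\varphi(e_i,e_m,U)L_{D_iH}(e_m)\equiv3C_{TU}-3[C_U,T].
\end{equation}
A second expression for $\curl C$ comes from the $\g$-component, in the indices $k,l$, of the contracted Bianchi identity
\begin{equation}\label{eq:curl2}
\nabla_iW_{ijkl}=\tfrac45(\nabla_l\Ric_{kj}-\nabla_k\Ric_{lj})+(\text{terms containing }g_{jk}\text{ or }g_{jl}).
\end{equation}
Subtracting the two and projecting to $\V_{64}$ yields a relation $\Phi(T,C)=0$, where $\Phi\colon\g\times\V_{64}\to\V_{64}$ is bilinear and equivariant.

The tensor product of a highest and a lowest weight vector generates the complexification of $\V_{64}\otimes\V_{64}$. Hence $\Phi$ is determined by the following test. Let
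\[
X=\tfrac1{\sqrt2}(e_2-ie_3),\qquad Y=\tfrac1{\sqrt2}(e_4+ie_5),\qquad\beta=X\wedge Y,
\]
so that $X\times Y=0$ and $X\times\bar X=\bar Y\times Y=ie_1$. Take the extreme weight vector $C_U=\langle\bar X,U\rangle\bar X\wedge\bar Y$, and take $T\in\mathfrak t$ with $TX=\lambda X$ and $TY=\kappa Y$. Then set $U=X$ and evaluate on $(X,Y)$. Under this test $C_{TU}$ gives $\lambda$, and $[C_U,T]$ gives $\lambda+\kappa$. Also
\[
D_U(T^2)\equiv(\lambda-\kappa)\langle\bar X,U\rangle(\bar X\otimes\bar Y+\bar Y\otimes\bar X).
\]
The second term in \eqref{eq:curl1} therefore gives $-\frac32(\lambda-\kappa)$. So the first expression for $\curl C$ has the value $\frac32\lambda-\frac92\kappa$.

The right side of \eqref{eq:curl2} gives $18(\lambda-\kappa)$. On the left, write $\nabla_i=D_i+P_{Te_i}$ and use
\[
Te_i\times e_i=0,\qquad e_i\times(Te_i\times X)=3TX,\qquad[P_U,\beta]=-P_{\beta U}.
\]
Then $(\nabla_iW)(e_i,X,X,Y)$ is $(\curl C)_X(X,Y)$ plus
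\[
3C_{TX}(X,Y)-3C_{\beta Te_i}(e_i,X)=3\lambda+3\kappa .
\]
So the second expression has the value $15\lambda-21\kappa$. The difference of the two values is $\frac32\big(20\lambda-11(\lambda+\kappa)\big)$. Together with Step 1, this proves \eqref{eq:2011}.

\emph{Step 3: $C=0$.} Let $U_1,U_2,U_3$ be eigenvectors of $T$ with eigenvalues $\lambda_1,\lambda_2,\lambda_3$. By \eqref{eq:2011},
\begin{equation}\label{eq:res}
C_{U_1}(U_2,U_3)=0\quad\text{unless}\quad20\lambda_1=11(\lambda_2+\lambda_3).
\end{equation}
Call $T$ \emph{resonant} if such an equality holds with $\lambda_1\ne0$. The resonant elements of $\mathfrak t$ lie on finitely many lines. They are regular, since the eigenvalues of the other types are proportional to $0,\pm1,\pm2$.

Suppose $T$ is non-zero and not resonant. Then $C_U=0$ for $U\in\operatorname{im}T$. For $U\in\ker T$, the cyclic identity and \eqref{eq:res} show that the derivation $C_U$ kills $\operatorname{im}T$. Since $\operatorname{im}T$ generates $V$ under $\times$, it follows that $C=0$.

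So if $C\not\equiv0$, there is an open set on which $\mu$ stays on one line of regular elements. There \eqref{eq:res} and the cyclic identity give $C_{e_1}(U,\bar U)=0$ for each eigenvector $U\perp e_1$. Hence \eqref{eq:Ldiag} and \eqref{eq:W27} give
\[
e_1(\mu_b-\mu_c)=\tfrac32\mu_a(\mu_b-\mu_c).
\]
As $\mu$ stays on a line, all three $\mu_a$ must be equal. This is a contradiction.
\end{proof}

\subsection{The case $W_{27}=W_{64}=0$}

\begin{proof}[Proof of Theorem \ref{thm:two}(3)]
Suppose $T\not\equiv0$. Since $DT$ is quadratic in $T$, the torsion vanishes nowhere. The positive case of Theorem \ref{thm:class} has $H=0$, so it is excluded.

In the regular case, \eqref{eq:W27} determines $\mathbf q$ from $\mu$. So the germ at a point of $M_0$ is determined by $T$. By Theorem \ref{thm:Ball} it is conformally flat, and hence $W=0$ on $M$.

In the negative case $M_0=M$, and frames can be chosen so that $\mu=(-2m,m,m)$ with $m<0$. Equation \eqref{eq:W27} is equivalent to $q_1=0$ and $q_2=\frac94m$. Then $m'=\frac32m^2$, so $m=-2/(3t)$ after a translation of $t$. Integrating \eqref{eq:ode} and rescaling $\eta$ gives the stated solution.
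\end{proof}

\section{Compact and complete structures}\label{sect:global}

\subsection{The compact case}

\begin{lem}\label{lem:per}
Suppose that a solution of \eqref{eq:ode} has $\mu$, $\mathbf q$ and $f_1f_2f_3$ periodic, with a common period. Then $\mu=0$.
\end{lem}

\begin{proof}
If $\eps=0$, then $(\mu_1\mu_2\mu_3)'=\frac12(\sum\mu_a^2)^2$, and the claim follows. Otherwise $(f_1f_2f_3)'=\sum\eps_af_a^2$ shows that both signs occur among the $\eps_a$. Relabel so that $\eps_1\eps_2<0$ and $\eps_1\eps_3\le0$. Then $f_1^2=q_1f_1f_2f_3/\eps_1$ is periodic. With $d_a=\mu_b-\mu_c$, the system \eqref{eq:ode} gives
\[
\left(\frac{d_2d_3}{f_1}\right)'=\frac{q_1d_1^2-q_2d_2^2-q_3d_3^2}{f_1}.
\]
The three terms on the right have the same sign, so $d_1=d_2=0$.
\end{proof}

\begin{thm}\label{thm:compact}
A closed $\G_2$-structure with $W_{64}=0$ on a compact connected manifold $M$ is torsion-free or, up to scale, locally equivalent to Bryant's example.
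\end{thm}

\begin{proof}
Suppose instead that the regular or negative case of Theorem \ref{thm:class} holds. It suffices to produce a periodic solution contradicting Lemma \ref{lem:per}. The functions $\tr T^j$ and $\tr H^j$ are analytic on $M$, and on $M_0$ they are locally functions of $t$.

If they are all constant, then $M_0=M$ and $(\mu,\mathbf q)$ is constant. The condition $\mu_1\mu_2\mu_3>0$ fixes the sign of $e_1$, so $e_1$ is a global vector field. Its divergence is $2q$, so $q=0$. Hence $f_1f_2f_3$ is constant, a contradiction.

Otherwise let $F$ be a non-constant one. Let $\Sigma$ be a component of a regular level set of $F$ that meets $M_0$. The differentials of all the traces are proportional to $dF$ along $\Sigma$, so the traces are constant on $\Sigma$. Hence $\Sigma\subset M_0$, and with $e_1=\nabla F/|\nabla F|$ it is a compact $(K,\eps)$-manifold.

Let $I\ni0$ be the maximal interval of the corresponding solution of \eqref{eq:ode}. The normal exponential map $\Psi\colon I\times\Sigma\to M$ pulls $\varphi$ back to \eqref{eq:ansatz} for small $t$, and hence for all $t\in I$ by analyticity. In particular $\mu$ is bounded on $I$. By Lemma \ref{lem:k}, so is $4q_2q_3-p_1^2$.

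\emph{The interval $I$ is unbounded.} At a finite end of $I$, one has $|\rho|\to\infty$. The quantity $\xi=\sum\rho_b\rho_c$ equals $4q_bq_c-\rho_a^2$ for each $a$, so $\xi=O(|\rho|)$. Thus $q^2=|\rho|^2+2\xi\to\infty$, while $q'=-\sum\rho_ap_a<0$ near the end.

At a finite left end, therefore, $q\to+\infty$. Every limit point of $\mathbf q/q$ has sum $1$ and satisfies $4q_bq_c=\rho_a^2$ for all $a$, so it has at least two positive entries. Hence two of the $\eps_a$ are positive. In the same way, a finite right end forces two of them to be negative. So one end is infinite; by symmetry, assume that $[0,\infty)\subset I$.

\emph{The solution is periodic.} The function $F\circ\Psi$ depends only on $t$; call it $F(t)$. Then $|F'|=|\nabla F|$. For any $c\in\R$, the \L ojasiewicz inequality \cite{Loj} gives $\vartheta<1$ and $\delta>0$ such that
\[
|\nabla F|\ge\delta|F-c|^\vartheta\quad\text{wherever}\quad|F-c|<\delta .
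\]
If $F(t)$ converged as $t\to\infty$, it would therefore be eventually constant. This contradicts analyticity and $F'(0)>0$. So $F(t)$ crosses some regular value of $F$ upwards infinitely often.

At each such time, $\Psi(\{t\}\times\Sigma)$ is one of the finitely many components of that level set. Two of these times give the same component with the same unit normal. Let $\ell$ be their difference. Flowing back along geodesics shows that $\Psi(\ell,\cdot)$ is a diffeomorphism of $\Sigma$ preserving $e_1$. Comparing volumes shows that $f_1f_2f_3$ has the same value at $0$ and at $\ell$. Comparing $T$ and $H$ shows that $(\mu,\mathbf q)$ has the same value up to a permutation of the indices. All three quantities thus have period $6\ell$, a contradiction.
\end{proof}

\subsection{A complete example of finite volume}

\begin{thm}\label{thm:complete}
There is a compact 6-manifold $N$ such that $\R\times N$ carries a complete closed $\G_2$-structure with $W_{64}=0$, finite volume and bounded curvature, which is neither torsion-free nor locally homogeneous.
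\end{thm}

\begin{proof}
Take $K=\TT$ and $\eps=(0,1,-1)$, so that $G=\U(1,1)\ltimes\C^2$. The subgroup $\SU(1,1)\ltimes\C^2\cong\mathrm{SL}(2,\R)\ltimes M_2(\R)$ acts transitively on $G/\TT$ with compact stabilisers. Let $\mathcal O$ be an order in an indefinite quaternion division algebra over $\mathbb Q$. Let $\Delta$ be a torsion-free subgroup of finite index in its group of units of norm one. Then $\Delta\ltimes\mathcal O$ is a torsion-free cocompact lattice in this subgroup. Let $N$ be the resulting quotient of $G/\TT$.

Write
\[
\mathbf q=s\,(0,\,x+1,\,x-1),\qquad\mu=s\,(-2y,\,y+z,\,y-z),\qquad\nu=z(z-1),
\]
and let a dot denote $s^{-1}d/dt$. Equations \eqref{eq:ode} and \eqref{eq:q} become
\begin{align*}
\dot x&=2(1-x^2)(3z-2), & \dot y&=y(8x-9y-6xz)+\nu,\\
\dot z&=-3y-6x\nu, & \dot s&=6s\,(y+xz-x).
\end{align*}
Wherever $\dot z=0$, they give
\begin{equation}\label{eq:zz}
\ddot z=-3\nu\big(12z-7-x^2(8+36\nu)\big).
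\end{equation}
Start from $(x,y,z,s)=(0,0,z_0,1)$, with $z_0$ in the interval $S=[\frac12,\frac23]$.

While $z\in S$, one has $-1<x\le0$ and $y\le0$. If moreover $y\le-6$, then $\dot y\ge-10y^2$ and $\dot z\ge2|y|$, so $\log|y|-5z$ does not increase. Thus $(x,y,z)$ stays bounded for as long as $z\in S$.

By \eqref{eq:zz}, at a critical point of $z$ one has $\ddot z>0$ if $z=\frac23$, and $\ddot z<0$ if $z=\frac12$. So a solution that reaches an endpoint of $S$ leaves $S$ there. Consider the values of $z_0$ whose solutions first leave through $\frac23$, and those whose solutions first leave through $\frac12$. These form disjoint open subsets of $S$, containing $\frac23$ and $\frac12$ respectively. As $S$ is connected, some solution has $\frac12<z<\frac23$ for all positive time.

Along this solution $x$ decreases, so $x$ is constant on the $\omega$-limit set. If that constant were greater than $-1$, then $z=\frac23$ throughout the limit set, contrary to \eqref{eq:zz}. So $x=-1$ there, and \eqref{eq:zz} becomes
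\[
\ddot z=-9\nu(2z-1)(5-6z),
\]
which is positive for $\frac12<z\le\frac23$. The maximum of $z$ on the limit set is therefore $\frac12$. It follows that $(x,y,z)\to(-1,-\frac12,\frac12)$.

The linearisation at this point has eigenvalues $-2$ and $2\pm\sqrt{13}$, so the convergence is exponential. Since $y+xz-x$ vanishes at the limit, $s$ tends to some $s_\infty>0$. Hence $t$ ranges over $[0,\infty)$. The symmetry $(t,x,y)\mapsto(-t,-x,-y)$ extends the solution to all of $\R$.

Proposition \ref{prop:egs}, with $f_a(0)=1$, now gives a complete closed $\G_2$-structure on $\R\times N$ with $W_{64}=0$. Its curvature is polynomial in $(\mu,\mathbf q)$, and so is bounded. The volume of the slices has logarithmic derivative $2q=4sx$, which tends to $\mp4s_\infty$ as $t\to\pm\infty$. So the total volume is finite. Finally, $\dot y(0)\ne0$, so the invariant $(\mu_1\mu_2\mu_3)^2$ vanishes at $t=0$ but not for small $t\neq0$. The structure is therefore neither torsion-free nor locally homogeneous.
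\end{proof}

\end{document}
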